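# A short proof of the classification of atoms in graph product von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlesworth and Jekel classified the type I factor summands of a graph product of von Neumann algebras with faithful normal states. We give a short proof of their full result. Meets of graph-independent projections are computed by a finite inclusion–exclusion. The existence, state and weight of a matrix summand are then read off from one such meet in a matrix amplification. The proof uses no power series and no structure theory of free products.

## 1. Introduction

### The classification

Let $G$ be a finite simple graph with vertex set $V$ and adjacency relation $\sim$. Let $(M,\varphi)$ be the graph product over $G$ of von Neumann algebras $M_v$ with faithful normal states $\varphi_v$. For $S\subseteq V$ and $x\in\mathbb R^V$, put

$$
Z_S(x)=\sum_{C\subseteq S\text{ clique}}(-1)^{|C|}\prod_{v\in C}x_v ,
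$$

where the empty clique contributes $1$. Call $x$ *admissible* if $Z_S(x)>0$ for every $S\subseteq V$.

We describe summands by representations. An *atom* of $M$ is a normal surjective $*$-homomorphism $\pi:M\to B(K)$ with $K\neq0$. Its kernel is $M(1-z)$ for a central projection $z$, and $Mz\cong B(K)$. Thus atoms, up to unitary equivalence, are the same as type I factor summands. The *density* of $\pi$ is the injective positive trace-class operator $\rho$ on $K$ defined by

$$
\varphi(az)=\operatorname{Tr}(\rho\,\pi(a))\qquad(a\in M).
$$

The summand has weight $\operatorname{Tr}\rho$, and its normalized state has density matrix $\rho/\operatorname{Tr}\rho$.

Given atoms $\pi_v:M_v\to B(K_v)$, let $B(K_v)$ act on the $v$-th leg of $K=\bigotimes_vK_v$. We say that *the product $\bigotimes_v\pi_v$ exists* if some normal representation of $M$ on $K$ extends every $\pi_v$. Such an extension is unique and is an atom.

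**Theorem A.** *Let $p_v\in M_v$ be projections and put $x_v=1-\varphi(p_v)$. Then $\bigwedge_vp_v\ne0$ if and only if $x$ is admissible. In that case $\varphi(\bigwedge_vp_v)=Z_V(x)$.*

**Theorem B.**

*(i) Let $\pi_v$ be finite-dimensional atoms of the $M_v$, with densities $\rho_v$. Put $s_v=\operatorname{Tr}(\rho_v^{-1})$ and $x_v=1-1/s_v$. Then $\bigotimes_v\pi_v$ exists if and only if $x$ is admissible. In that case its density is*

$$
\rho=Z_V(x)\bigotimes_{v\in V}(s_v\rho_v).
$$

*So the summand carries the tensor product state and has weight $Z_V(x)\prod_v\alpha_vs_v$, where $\alpha_v=\operatorname{Tr}\rho_v$.*

*(ii) Every atom of $M$, of any dimension, is unitarily equivalent to a product $\bigotimes_v\pi_v$ of atoms of the $M_v$, and $\{v:\dim K_v>1\}$ is a clique.*

**Theorem C.** *Suppose $M_v\ne\mathbb C$ for all $v$, and let $\bigotimes_v\pi_v$ be an infinite-dimensional atom of $M$. Then $V_1=\{v:\dim K_v=\infty\}$ is nonempty, and each of its vertices is adjacent to all other vertices of $G$. The summand, with its state, is the tensor product of the summands given by $\pi_v$ for $v\in V_1$ and a finite-dimensional factor summand of the graph product over $V\setminus V_1$. The latter is described by Theorem B.*

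### Previous work

These are the three main theorems of Charlesworth and Jekel [CJ]. The free product case is due to Dykema [Dy] and Ueda [Ue]. The case of two-dimensional vertex algebras is due to Raum and Skalski [RS].

To my knowledge, [CJ] contains the only previous proof of the general result. That proof builds matrix units from iterated meets and solves word by word for the Fock space vectors in their ranges. It computes the norms of these vectors as infinite series, sums the series by the Cartier–Foata identity [CaF], and finds the region of convergence by complex analysis. To exclude other atoms it uses Dykema's structure theorems for free products, free products of completely positive maps, and a theorem on conditional expectations from type I factors.

### What is new

The statements are those of [CJ]. The proof is new, and it replaces the tools just listed by two observations.

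1. **A finite trace identity** (Lemma 1) produces $Z_V$ directly, rather than as the reciprocal of a series. The same identity gives the one fact about free projections needed to exclude other atoms.
2. **Theorem B(i) follows from Theorem A.** A matrix summand of $M_v$ is encoded by a single projection of expectation $1/s_v$ in a matrix amplification. These projections are again graph independent. The entries of their meet are, up to scalars, the matrix units of the desired summand.

Several ingredients have precedents. Inclusion–exclusion over first letters is the classical idea behind growth formulas for Coxeter groups, and the first-letter projections $Q_v$ are studied by Klisse [Kl]. The vertex deletion step in Theorem A is Shearer's argument for the local lemma [Sh], in the subspace form of [SMLM]; see [ML] for its relation to graph independence. The projections in Lemma 3 are of the Jones type familiar from [PP]. Section 5 follows the outline of [CJ], namely to show that nonadjacent vertices cannot both act nontrivially in an atom. Its first step is a form of a theorem of Tomiyama [To]. Everything we need from these precedents is proved below.

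## 2. The graph product

Besides textbook von Neumann algebra theory, we use only the following basic properties of the construction [Mł, CF].

A word $v_1\cdots v_\ell$ in $V$ is *reduced* if any two occurrences of a letter $v$ are separated by a letter that is neither equal nor adjacent to $v$. Two words are *equivalent* if they differ by swaps of consecutive letters that are adjacent in $G$.

Consider unital von Neumann subalgebras $M_v$ of a von Neumann algebra with a faithful normal state $\varphi$. A *reduced product* is an element $a_1\cdots a_\ell$, where $\ell\geq1$, $a_k\in M_{v_k}\cap\ker\varphi$, and $v_1\cdots v_\ell$ is reduced. The $M_v$ are *$G$-independent* if $M_v$ and $M_w$ commute for $v\sim w$ and $\varphi$ vanishes on all reduced products. Projections $p_v$ are $G$-independent if the algebras $\mathbb Cp_v+\mathbb Cp_v^\perp$ are, where $p^\perp=1-p$. For two nonadjacent vertices, this is freeness.

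**(F1)** A $G$-independent family generates a copy of its graph product. The identity and the reduced products span a $\sigma$-weakly dense $*$-subalgebra of it. In particular, $M_S=W^*(M_v:v\in S)$ is the graph product over the subgraph induced by $S$. If every vertex of $S$ is adjacent to every vertex of $S'$, then $M_{S\cup S'}=M_S\bar\otimes M_{S'}$ with the product state.

**(F2)** There are $\varphi$-preserving normal conditional expectations $E_v:M\to M_v$. If every $\varphi_v$ is a trace, so is $\varphi$.

**(F3)** Let $(H_v,\Omega_v)$ be the GNS space of $\varphi_v$, and put $H_v^\circ=\Omega_v^\perp$. The GNS space of $\varphi$ is

$$
H=\mathbb C\Omega\oplus\bigoplus H_{v_1}^\circ\otimes\cdots\otimes H_{v_\ell}^\circ ,
$$

with one summand for each equivalence class of nonempty reduced words. Let $H(v)$ be the sum of $\mathbb C\Omega$ and the summands whose class contains no word beginning with $v$. The other summands make up $H_v^\circ\otimes H(v)$, so $H\cong H_v\otimes H(v)$. This gives a representation $\lambda_v$ of $B(H_v)$ on $H$ that extends the action of $M_v$. The images of $\lambda_v$ and $\lambda_w$ commute when $v\sim w$.

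## 3. Independent projections

Let $(p_v)_{v\in V}$ be $G$-independent projections. Their meets lie in the algebra they generate. By (F1), we may therefore take $M_v=\mathbb Cp_v+\mathbb Cp_v^\perp$ throughout this section. Then $\varphi$ is a trace by (F2). Put

$$
x_v=1-\varphi(p_v),\qquad y_v=x_vp_v+(1-x_v)p_v^\perp .
$$

We write $P_L$ for the orthogonal projection onto a subspace $L$.

**Lemma 1.** *If $L\subseteq H$ is a nonzero finite-dimensional subspace invariant under every $p_v$, then*

$$
0<\|P_L\Omega\|^2=\sum_{C\text{ clique}}(-1)^{|C|}\operatorname{Tr}\Big(P_L\prod_{v\in C}y_v\Big).
$$

*Proof.* Since $P_L$ commutes with $M$ and $\Omega$ is cyclic, $P_L\Omega\neq0$.

Let $Q_v=\lambda_v(1-P_{\mathbb C\Omega_v})$. This is the projection onto the summands of $H$ whose class contains a word beginning with $v$. The $Q_v$ commute. If $v\neq w$ are nonadjacent, then $Q_vQ_w=0$, since a swap never moves $v$ past $w$. Every nonempty word has a first letter, so

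$$
P_{\mathbb C\Omega}=\prod_{v\in V}(1-Q_v)=\sum_{C\text{ clique}}(-1)^{|C|}\prod_{v\in C}Q_v. \tag{1}
$$

On $H_v$ the projections $p_v$ and $p_v^\perp$ have rank at most one. Hence $p_vQ_vp_v=x_vp_v$ and $p_v^\perp Q_vp_v^\perp=(1-x_v)p_v^\perp$. It follows that

$$
\operatorname{Tr}(XQ_v)=\operatorname{Tr}(Xy_v)\quad\text{for every finite-rank }X\text{ commuting with }p_v. \tag{2}
$$

Multiply (1) by $P_L$ and take traces. For $v$ in a clique $C$, the projection $p_v$ commutes with $P_L$, and the operators $p_v,Q_v,y_v$ commute with $Q_w$ and $y_w$ for all $w\in C\setminus\{v\}$. So (2) lets us replace each $Q_v$ by $y_v$, one vertex at a time. ∎

**Proof of Theorem A.** Write $p_S=\bigwedge_{v\in S}p_v$, with $p_\varnothing=1$.

Suppose $p_V\ne0$, and take $L=\mathbb Cp_V\Omega$. On $L$ each $p_v$ acts as $1$, so $y_v$ acts as $x_v$. Also $P_L\Omega=p_V\Omega$. Lemma 1 therefore gives $\varphi(p_V)=Z_V(x)>0$. Applying this to induced subgraphs, we get

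$$
p_S\ne0\quad\Longrightarrow\quad\varphi(p_S)=Z_S(x)>0. \tag{3}
$$

Since $p_S\geq p_V$, it follows that $x$ is admissible whenever $p_V\neq0$.

Now suppose $p_V=0$. Choose a minimal $S$ with $p_S=0$ and a vertex $v\in S$. Put $R=S\setminus\{v\}$ and $U=\{w\in R:w\sim v\}$. The operator $p_v^\perp p_R$ has right support $p_R$, because $p_v\wedge p_R=0$. Its left support is at most $p_v^\perp p_U$, because $p_R\le p_U$ and $p_U$ commutes with $p_v$. The two supports have the same trace. By minimality of $S$, (3) applies to $R$ and $U$. Together with (F1), this gives

$$
Z_R(x)=\varphi(p_R)\le\varphi(p_v^\perp p_U)=x_vZ_U(x).
$$

Sorting the cliques in $S$ according to whether they contain $v$, we find $Z_S(x)=Z_R(x)-x_vZ_U(x)\le0$. So $x$ is not admissible. ∎

The following consequence of Lemma 1 will be used in Section 5.

**Lemma 2.** *Let $e,f$ be free projections and let $\pi$ be a normal representation of $W^*(e,f)$. If $\pi(efe)$ has an eigenvector in the range of $\pi(e)$, then*

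$$
\varphi(e)>\min\{\varphi(f),\,1-\varphi(f)\}.
$$

*Proof.* Let $t$ be the eigenvalue. The projection $g=e\,1_{\{t\}}(efe)$ is nonzero, since $\pi(g)\ne0$. In the GNS space of $W^*(e,f)$, the nonzero vector $\xi=g\Omega$ satisfies $e\xi=\xi$ and $ef\xi=t\xi$. So $L=\operatorname{span}\{\xi,f\xi\}$ is invariant under $e$ and $f$.

If $\dim L=2$, then $e$ and $f$ both have rank one on $L$, so both operators $y_v$ have trace $1$ on $L$. Lemma 1 for two nonadjacent vertices then reads $0<2-1-1$, which is false.

Thus $\dim L=1$, and $f\xi$ is $\xi$ or $0$. Hence $e\wedge f\ne0$ or $e\wedge f^\perp\ne0$. By Theorem A, $\varphi(e)>1-\varphi(f)$ or $\varphi(e)>\varphi(f)$. ∎

## 4. A matrix summand is one meet

The vertex algebras are now arbitrary again. Let $\delta_i$ be the standard basis of $\mathbb C^n$ and $\varepsilon_{ij}$ the standard matrix units. Fix $D=\operatorname{diag}(d_1,\dots,d_n)$ with $d_i>0$ and $\sum_i d_i=1$. Every vector of $\mathbb C^n\otimes H$ has the form

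$$
\widehat T=\sum_i\sqrt{d_i}\;\delta_i\otimes T\delta_i
$$

for a unique linear map $T:\mathbb C^n\to H$.

**Lemma 3.** *Let $A\subseteq M$ be a unital von Neumann subalgebra. Let $\theta:A\to B(\mathbb C^n)$ be an atom with density $\sigma$, and let $e_{ij}$ be the matrix units of the corresponding summand with $\theta(e_{ij})=\varepsilon_{ij}$. Then*

$$
q(\theta,D)=\sum_{i,j}\sqrt{d_id_j}\;\varepsilon_{ij}\otimes e_{ij}
$$

*is the orthogonal projection onto $\{\widehat T: aT=T\theta(a)\text{ for all }a\in A\}$. Moreover, for a scalar $c$,*

$$
(\mathrm{id}\otimes\varphi)(q(\theta,D))=c1\iff\sigma=cD^{-1}. \tag{4}
$$

*Proof.* The operator $q=q(\theta,D)$ is self-adjoint, and

$$
q\widehat T=\widehat{T'},\qquad\text{where}\quad T'=\sum_{i,j}d_j\,e_{ij}T\varepsilon_{ji}.
$$

We have $aT'=0$ for $a\in\ker\theta$, and

$$
e_{kl}T'=\sum_jd_j\,e_{kj}T\varepsilon_{jl}=T'\varepsilon_{kl}.
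$$

So $T'$ is always an intertwiner. If $T$ is already an intertwiner, then $T'=\sum_{i,j}d_jT\varepsilon_{ii}=T$. This proves the first claim. The $(i,j)$ entry of $(\mathrm{id}\otimes\varphi)(q)$ is $\sqrt{d_id_j}\,\sigma_{ji}$, which proves (4). ∎

**Proof of Theorem B(i).** Choose orthonormal bases diagonalizing the $\rho_v$, and give $K=\bigotimes_vK_v$ the product basis. The diagonal matrices $D_v=(s_v\rho_v)^{-1}$ and $D=\bigotimes_vD_v$ have trace $1$. Define

$$
p_v=q(\pi_v,D_v)\in B(K_v)\otimes M_v\subseteq B(K)\otimes M,\qquad p=\bigwedge_vp_v .
$$

Give $B(K)\otimes M$ the faithful normal state $\tau=\operatorname{tr}\otimes\varphi$, where $\operatorname{tr}$ is the normalized trace.

*The $p_v$ are $G$-independent.* They commute for adjacent vertices. By (4),

$$
p_v-s_v^{-1}1\in B(K_v)\otimes\ker\varphi_v .
$$

A product of these elements along a nonempty reduced word is a sum of tensors whose second factor is a reduced product in $M$. It is therefore killed by $\mathrm{id}\otimes\varphi$. Hence the $p_v$ are $G$-independent for $\tau$, with $\tau(p_v)=1-x_v$. By (F1), the same computation shows that $\mathrm{id}\otimes\varphi=\tau(\cdot)1$ on $W^*(p_v:v\in V)$. Theorem A now says that $p\neq0$ if and only if $x$ is admissible, and that in this case

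$$
(\mathrm{id}\otimes\varphi)(p)=Z_V(x)1. \tag{5}
$$

*The product exists if and only if $p\neq0$.* Write vectors of $K\otimes H$ as $\widehat T$, using $D$. Fixing basis vectors in all legs other than $v$ splits $K$ into copies of $K_v$, and on each copy $D$ is a positive multiple of $D_v$. Lemma 3, applied to each copy, shows that $p_v\widehat T=\widehat T$ if and only if

$$
aT=T\pi_v(a)\qquad\text{for all }a\in M_v. \tag{6}
$$

So the range of $p$ consists of the $\widehat T$ such that (6) holds for every $v$.

If $p\ne0$, take such a $T\neq0$. Then $T^*T$ commutes with every $\pi_v(M_v)=B(K_v)$, so it is a scalar, and we may rescale $T$ to be an isometry. The projection $TT^*$ commutes with every $M_v$, hence with $M$. Thus $a\mapsto T^*aT$ is a normal representation of $M$ extending every $\pi_v$.

Conversely, suppose $\pi=\bigotimes_v\pi_v$ exists. By normality, (6) holds for all $v$ exactly when $aT=T\pi(a)$ for all $a\in M$. Lemma 3, now with $A=M$, gives

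$$
p=q(\pi,D)\neq0 .
$$

Finally, (5) and (4) show that the density of $\pi$ is $Z_V(x)D^{-1}=Z_V(x)\bigotimes_v(s_v\rho_v)$. ∎

## 5. Every atom is a product

**Proof of Theorem B(ii).** Let $\pi:M\to B(K)$ be an atom, with central projection $z$ and density $\rho$.

*Step 1: $\pi$ kills the diffuse part of each $M_v$.* Let $c$ be the central projection of $M_v$ such that $M_vc$ has no minimal projections and $M_v(1-c)$ is a direct sum of type I factors. Suppose $\pi(c)\ne0$. Choose a unit vector $\eta\in\pi(c)K$, and let $r\le cz$ be the projection with $\pi(r)=P_{\mathbb C\eta}$.

The positive element $h=E_v(r)$ lies in $M_vc$. A maximal abelian subalgebra of $M_vc$ containing $h$ is diffuse, so it contains a sequence of unitaries $u_n$ of $M_vc$ tending $\sigma$-weakly to $0$. Since $\rho^{1/2}$ is compact,

$$
0<\varphi(r)=\varphi(h)=\varphi(u_nhu_n^*)=\varphi(u_nru_n^*)=\|\rho^{1/2}\pi(u_n)\eta\|^2\longrightarrow0 .
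$$

This is a contradiction, so $\pi(c)=0$.

Now diagonalize the density of each type I factor summand of $M_v$ that $\pi$ does not kill. We obtain a family $\mathcal P_v$ of mutually orthogonal minimal projections of $M_v$ such that $\sum_{e\in\mathcal P_v}\pi(e)=1$ and, for each $e\in\mathcal P_v$,

$$
\pi(e)\ne0,\qquad\varphi(ea)=\varphi(ae)\quad(a\in M_v).
$$

Applying $E_v$ extends the last identity to all $a\in M$. Taking $a\in Mz$ then shows that $\pi(e)$ commutes with $\rho$.

*Step 2: nonadjacent vertices.* Let $v\ne w$ be nonadjacent, and let $e\in\mathcal P_v$ and $f\in\mathcal P_w$. The eigenspaces of $\rho$ are finite-dimensional, span $K$, and are invariant under $\pi(e)$ and $\pi(f)$. Choose one, $K_0$, with $\pi(e)K_0\ne0$. Then $\pi(efe)$ has an eigenvector in $\pi(e)K_0$. Since $e$ and $f$ are free, Lemma 2 gives

$$
\varphi(e)>\min\{\varphi(f),\,1-\varphi(f)\}. \tag{7}
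$$

If both $\mathcal P_v$ and $\mathcal P_w$ had at least two elements, we could choose $e$ and $f$ with $\varphi(e),\varphi(f)\le\frac12$. Then (7) would give $\varphi(e)>\varphi(f)$ and, by symmetry, $\varphi(f)>\varphi(e)$. Therefore $\{v:|\mathcal P_v|>1\}$ is a clique.

*Step 3: factorization.* If $\mathcal P_v=\{e\}$, then $\pi(M_v)=\pi(eM_ve)=\mathbb C1$. By Step 2, the algebras $\pi(M_v)$ therefore commute pairwise. They generate $B(K)$, so each is a factor. Each has minimal projections, namely the $\pi(e)$ with $e\in\mathcal P_v$, so each is of type I.

Splitting off these commuting type I factors one at a time gives $K=\bigotimes_vK_v$, with $\pi(M_v)=B(K_v)$ acting on the $v$-th leg. Thus $\pi=\bigotimes_v\pi_v$ for atoms $\pi_v$ of the $M_v$. Since $\dim K_v=|\mathcal P_v|$, the clique assertion follows from Step 2. ∎

**Proof of Theorem C.** Keep the notation of the last proof. The set $V_1$ is nonempty because $V$ is finite and $\dim K=\infty$.

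Let $v\in V_1$, suppose $w\ne v$ is not adjacent to $v$, and fix $f\in\mathcal P_w$. The family $\mathcal P_v$ is infinite and orthogonal, so $\inf_{e\in\mathcal P_v}\varphi(e)=0$. As $f\neq0$ and $\varphi$ is faithful, (7) forces $f=1$. But $f$ is minimal in $M_w$, so $M_w=\mathbb C$, contrary to hypothesis. Hence each $v\in V_1$ is adjacent to all other vertices.

Put $V_2=V\setminus V_1$. By (F1),

$$
M=\Big(\overline{\bigotimes}_{v\in V_1}M_v\Big)\,\bar\otimes\,M_{V_2},
$$

with the product state. In this decomposition $\pi=\big(\bigotimes_{v\in V_1}\pi_v\big)\otimes\pi'$, where $\pi'=\bigotimes_{v\in V_2}\pi_v$ is the finite-dimensional atom of $M_{V_2}$ obtained by restricting $\pi$. So the summand, with its state, is the asserted tensor product. ∎

## References

[CaF] P. Cartier and D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Math. 85, Springer, 1969.

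[CF] M. Caspers and P. Fima, Graph products of operator algebras, *J. Noncommut. Geom.* 11 (2017), 367–411.

[CJ] I. Charlesworth and D. Jekel, The atoms of graph product von Neumann algebras, arXiv:2506.09000.

[Dy] K. Dykema, Free products of hyperfinite von Neumann algebras and free dimension, *Duke Math. J.* 69 (1993), 97–119.

[Kl] M. Klisse, Universal C\*-algebras from graph products: structure and applications, arXiv:2507.12271.

[Mł] W. Młotkowski, Λ-free probability, *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* 7 (2004), 27–41.

[ML] S. C. Morampudi and C. R. Laumann, Many-body systems with random spatially local interactions, *Phys. Rev. B* 100 (2019), 245152.

[PP] M. Pimsner and S. Popa, Entropy and index for subfactors, *Ann. Sci. École Norm. Sup.* 19 (1986), 57–106.

[RS] S. Raum and A. Skalski, Factorial multiparameter Hecke von Neumann algebras and representations of groups acting on right-angled buildings, *J. Math. Pures Appl.* 172 (2023), 265–298.

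[SMLM] O. Sattath, S. C. Morampudi, C. R. Laumann and R. Moessner, When a local Hamiltonian must be frustration-free, *Proc. Natl. Acad. Sci. USA* 113 (2016), 6433–6437.

[Sh] J. B. Shearer, On a problem of Spencer, *Combinatorica* 5 (1985), 241–245.

[To] J. Tomiyama, On the projection of norm one in W\*-algebras, III, *Tôhoku Math. J.* 11 (1959), 125–129.

[Ue] Y. Ueda, Factoriality, type classification and fullness for free product von Neumann algebras, *Adv. Math.* 228 (2011), 2647–2671.
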